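\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Prst}{\mathrm{Pr}^L_{st}}
\newcommand{\Prd}{\mathrm{Pr}^L_{dual}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
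\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Compactly generated envelopes of dualizable tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every commutative algebra in dualizable $\infty$-categories embeds fully faithfully into a compactly generated one with the same localizing motive. For a rigid category the target can be chosen rigid. This proves Lehner's conjecture that the universal finitary localizing invariant of such algebras is right Kan extended from the compactly generated ones, as well as its analogue for rigid categories. As an application, natural operations on the $K$-theory of small tensor categories extend uniquely to continuous $K$-theory.
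\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Efimov \cite{Efi1} has extended algebraic $K$-theory and other localizing invariants from small stable $\infty$-categories to \emph{dualizable} ones. These include sheaves on a compact Hausdorff space and nuclear modules over an adic ring, which in general have too few compact objects to be studied by classical means. His extension has the following description.

\begin{theorem}[\cite{Efi1}, Theorem 4.16]\label{efimovkan}
A finitary localizing invariant on the $\infty$-category $\Prd$ of dualizable $\infty$-categories is right Kan extended from its restriction to compactly generated $\infty$-categories.
\end{theorem}

Both examples carry tensor products, so their $K$-theory spectra are $E_\infty$-rings. By a \emph{tensor category} we mean an object of $\CAlg(\Prd)$. The compactly generated tensor categories are the Ind-completions of small stably symmetric monoidal $\infty$-categories. Lehner proposed a multiplicative form of Theorem \ref{efimovkan}.

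\begin{conjecture}[\cite{Leh2}, Section 1.2]\label{conj}
The universal finitary localizing invariant
$$\mathcal{U} : \CAlg(\Prd) \to \CAlg(\Mot)$$
is right Kan extended from its restriction to compactly generated tensor categories.
\end{conjecture}

The usual way to resolve a dualizable $\infty$-category $\cC$ is to embed it into $\Ind(\cC^{\omega_1})$ and pass to the quotient. This does not help with Conjecture \ref{conj}. The $K$-theory of $\Ind(\cC^{\omega_1})$ is the zero ring, and the quotient functor kills the unit. We construct a different embedding, which does not change the motive at all.

\begin{definition}\label{envelope}
An \emph{envelope} of a tensor category $\cC$ is a map of tensor categories $\cC \to \cD$ such that:
\begin{enumerate}
\item $\cD$ is compactly generated.
\item For every $\cC$-module $\cM$ in $\Prd$, the functor $\cM \to \cM \otimes_\cC \cD$ is fully faithful and is sent to an equivalence by every finitary localizing invariant.
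\end{enumerate}
\end{definition}

Taking $\cM = \cC$, we see that $\cC$ is a full tensor subcategory of $\cD$ and that $\mathcal{U}(\cC) \simeq \mathcal{U}(\cD^\omega)$ as commutative algebras.

\begin{theorem}[See Theorems \ref{existence} and \ref{rigidexistence}]\label{introenvelope}
Every tensor category $\cC$ has an envelope $\cC \to \cD$. If $\cC$ is rigid, then $\cD$ can be chosen rigid, and generated by the tensor products of a single dualizable object and its dual.
\end{theorem}

The conjecture is a formal consequence.

\begin{theorem}[See Theorem \ref{kan}]\label{introkan}
For every tensor category $\cC$ and every finitary localizing invariant $F$ we have
$$F(\cC) \simeq \lim_{\cC \to \cE} F(\cE),$$
where $\cE$ runs over the compactly generated tensor categories under $\cC$. In particular, Conjecture \ref{conj} holds. If $\cC$ is rigid, the same formula holds with $\cE$ running over the rigid compactly generated ones.
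\end{theorem}

Here is the idea. We adjoin one compact object $V$ through which enough compact morphisms of $\cC$ factor. Since $V$ would contribute new classes to $K$-theory, we equip it with an action of a ring $R$ that admits an Eilenberg swindle. The resulting tensor category is filtered by the number of tensor factors $V$ or $V^\vee$. The layers are symmetric powers of module categories of $R$, and the swindle is strong enough to kill all of them.

\begin{remark}
Without tensor products, Ramzi--Sosnilo--Winges \cite{RSW} show that every localizing motive is the motive of a small stable $\infty$-category. We do not use this result. Several of our ingredients are classical. Rings with a swindle are due to Karoubi and Wagoner \cite{Wag}. The gluing in Proposition \ref{gluing} is a stable form of the construction of MacPherson--Vilonen \cite{MV}, and gluing along accessible functors also appears in \cite{Efi1}. The rigid case uses Deligne's category $\mathrm{Rep}(GL_t)$ \cite{Del} and the diagrammatic invariant theory of Weyl and Procesi \cite{Pro}; compare also \cite{BR}. Proposition \ref{brauer} is a variant of the description of free rigid categories due to Kelly--Laplaza \cite{KL}, of which Barkan--Steinebrunner and Ramzi have given $\infty$-categorical versions. We prove the form we need directly.
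\end{remark}

\subsection{Motivation}

Theorem \ref{introenvelope} says that continuous $K$-theory produces no $E_\infty$-rings beyond those coming from small tensor categories, even if one insists on duals.

\begin{example}
For a compact Hausdorff space $X$, the category $\Sh(X,\Sp)$ is rigid and its $K$-theory is the sheaf cohomology $\Gamma(X;K(\bS))$ \cite[Theorem 6.11]{Efi1}. This is therefore the ordinary $K$-theory of a small rigid tensor category.
\end{example}

\begin{example}
The category $\mathrm{Nuc}(\mathbb{Z}_p)$ is rigid with $K$-theory $\lim_n K(\mathbb{Z}/p^n)$ \cite{Efi2}, and $\Mot$ itself is rigid \cite{Efi3}. Each of them is a full tensor subcategory of a rigid compactly generated category with the same motive.
\end{example}

\section{Dualizable $\infty$-categories and localizing invariants}

From now on we say ``category'' for ``$\infty$-category''. Let $\Prst$ be the category of presentable stable categories and \emph{continuous}, that is, colimit preserving functors, with the Lurie tensor product. A functor is \emph{strongly continuous} if it has a continuous right adjoint. The subcategory $\Prd$ consists of the dualizable categories and the strongly continuous functors. We write $\hom$ for mapping spectra. ``Generated'' always means generated under colimits and shifts.

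We use the following facts, for which see \cite[Sections 1 and 4]{Efi1} and \cite{KNP}.
\begin{itemize}
\item[(D1)] $\Prd$ is a symmetric monoidal subcategory of $\Prst$. It has all colimits, and the inclusion preserves them. Compactly generated categories are dualizable, and so are retracts in $\Prst$ of dualizable categories.
\item[(D2)] If $\cC$ is dualizable, the colimit functor $\Ind(\cC) \to \cC$ has a left adjoint $\hat{y}$, which maps to the Yoneda embedding $y$. A morphism $f : x \to z$ is \emph{compact} if $y(f)$ lifts to $\hat{y}(z)$. The category $\cC$ is generated by a set of colimits of sequences of compact morphisms.
\item[(D3)] A finitary localizing invariant in the sense of \cite{BGT}, with values in a presentable stable category, extends uniquely to a functor on $\Prd$ that preserves filtered colimits and sends exact sequences to cofiber sequences. An exact sequence consists of a fully faithful strongly continuous functor and its cofiber.
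\end{itemize}
We use the same letter for an invariant and its extension. By (D1), relative tensor products, symmetric powers $\Sym^n(\cQ) = (\cQ^{\otimes n})_{h\Sigma_n}$ and free commutative algebras $\Sym(\cQ) = \bigoplus_n \Sym^n(\cQ)$ in $\Prd$ may be computed in $\Prst$.

\subsection{Admissible submodules}

Let $\cS \in \CAlg(\Prst)$ and let $\cN$ be an $\cS$-module. A \emph{submodule} of $\cN$ is a presentable full stable subcategory closed under colimits and under the action of $\cS$.

\begin{definition}
A submodule $\cN' \subset \cN$ is \emph{admissible} if its right orthogonal $\cN'^\perp$ is also closed under colimits and under the action of $\cS$.
\end{definition}

\begin{lemma}\label{basechange}
Let $\cN' \subset \cN$ be admissible and let $\cM$ be an $\cS$-module. Then $\cM \otimes_\cS \cN' \to \cM \otimes_\cS \cN$ is fully faithful and strongly continuous. If $\cM$ is a commutative $\cS$-algebra, its image is an admissible $\cM$-submodule.
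\end{lemma}

\begin{proof}
Let $r$ be right adjoint to the inclusion. Every object $n$ sits in a unique cofiber sequence $n' \to n \to n''$ with $n' \in \cN'$ and $n'' \in \cN'^\perp$, and $n' = r(n)$. Colimits and the action preserve such sequences. Hence $r$ is continuous and its lax $\cS$-linear structure is strong. So the inclusion and $r$ form an adjunction with invertible unit in the $2$-category of $\cS$-modules. The $2$-functor $\cM \otimes_\cS -$ preserves such adjunctions. For the last claim, the right orthogonal of the image is the kernel of the continuous $\cM$-linear functor $\cM \otimes_\cS r$.
\end{proof}

\subsection{Flasque categories}

\begin{definition}
A dualizable category $\cQ$ is \emph{flasque} if it has a strongly continuous endofunctor $T$ with $\id \oplus T \simeq T$.
\end{definition}

\begin{example}\label{ring}
Let $P = \bigoplus_{\mathbb{N}} \bS$ and $R = \End_{\Sp}(P)$. Perfect right $R$-modules form the thick subcategory of $\Sp$ generated by $P$. The functor $T = P \otimes -$ preserves this subcategory because $P \otimes P \simeq P$, and $\id \oplus T \simeq T$ because $\bS \oplus P \simeq P$. So the category $\Mod_R$ of right modules is flasque. Since $\mathrm{Perf}(R^{op}) \simeq \mathrm{Perf}(R)^{op}$, so are $\Mod_{R^{op}}$ and $\Mod_R \oplus \Mod_{R^{op}}$.

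Taking the first diagonal matrix entry gives a map of spectra $\lambda : R \to \bS$ that is a retraction of the unit. We fix $R$ and $\lambda$ for the rest of the paper.
\end{example}

\begin{lemma}\label{symflasque}
Let $\cQ$ be flasque, $\cM$ dualizable and $F$ a finitary localizing invariant. Then $F(\cM \otimes \Sym^n \cQ) = 0$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $\cM$ at once. Write $\id \oplus T$ as the composite of the diagonal $\cQ \to \cQ \oplus \cQ$ and $(\id,T) : \cQ \oplus \cQ \to \cQ$. Since
$$\Sym^n(\cQ \oplus \cQ) \simeq \bigoplus_{k=0}^n \Sym^k \cQ \otimes \Sym^{n-k}\cQ,$$
the functor $\Sym^n(\id \oplus T)$ is a direct sum of $n+1$ functors, the $k$-th of which factors in $\Prd$ through the $k$-th summand. For $k = n$ this functor is the identity, and for $k = 0$ it is $\Sym^n T$. By induction $G = F(\cM \otimes -)$ vanishes on the summands with $0 < k < n$. As $G$ is additive on direct sums of functors,
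$$G(\Sym^n T) = G(\Sym^n(\id \oplus T)) = \id + G(\Sym^n T)$$
in the group of homotopy classes of endomorphisms of $G(\Sym^n \cQ)$. So the identity is zero.
\end{proof}

Both of our constructions will be checked with the next criterion.

\begin{proposition}\label{criterion}
Let $\cC \to \cD$ be a map of tensor categories and let $\cQ$ be flasque. Suppose that $\cD$ is generated by admissible $\cC$-submodules $\cD_0 \subset \cD_1 \subset \cdots$ such that $\cC \to \cD$ is an equivalence onto $\cD_0$, and
$$\cD_n/\cD_{n-1} \simeq \cC \otimes \Sym^n \cQ$$
as $\cC$-modules for $n \geq 1$. Then $\cC \to \cD$ satisfies condition (2) of Definition \ref{envelope}.
\end{proposition}

\begin{proof}
First, $\colim_n \cD_n \to \cD$ is an equivalence. Indeed, the colimit is the limit along the right adjoints, and the functor sends a compatible system $(d_n)$ to $\colim_n d_n$. The right adjoint $\cD \to \cD_m$ is continuous, so it sends this object back to $d_m$. Hence the functor is fully faithful, and its image generates $\cD$.

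Let $\cM$ be a $\cC$-module in $\Prd$ and put $\cM_n = \cM \otimes_\cC \cD_n$. The category $\cM \otimes_\cC \cD$ is dualizable by (D1). By Lemma \ref{basechange}, the functors $\cM_{n-1} \to \cM_n \to \cM \otimes_\cC \cD$ are fully faithful and strongly continuous. In particular each $\cM_n$ is a retract of a dualizable category, hence dualizable. We obtain exact sequences
$$\cM_{n-1} \to \cM_n \to \cM \otimes \Sym^n \cQ$$
with $\cM_0 = \cM$ and $\colim_n \cM_n = \cM \otimes_\cC \cD$. Now apply Lemma \ref{symflasque} and (D3).
\end{proof}

\section{Envelopes of tensor categories}

\subsection{Adjoining one compact object}

In this subsection there are no tensor products on $\cC$.

\begin{proposition}\label{gluing}
For every dualizable category $\cC$ there are a category $\cB$ generated by one compact object $V$, and fully faithful continuous functors
$$i : \cC \to \cB, \qquad k : \Mod_R \to \cB,$$
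such that $i$ is strongly continuous and the image of $k$ is the right orthogonal of the image of $i$.
\end{proposition}

\begin{proof}
Choose a set of sequences as in (D2), and let $f_s : x_s \to z_s$ be the family of all their transition maps. The functor $H_s = \hom(y(x_s),\hat{y}(-)) : \cC \to \Sp$ is continuous. It comes with a map $H_s \to \hom(x_s,-)$, and $f_s$ lifts to $H_s(z_s)$. Put $x = \bigoplus_s x_s$ and $H = \bigoplus_s H_s$. The projections $p_s : x \to x_s$ give a map $H \to \hom(x,-)$.

Define exact accessible functors $\Phi,\Psi : \cC \to \Mod_R$ by
$$\Phi(c) = H(c) \otimes R, \qquad \Psi(c) = \hom(R \otimes x,c).$$
The functor $\Phi$ is continuous. The composite
$$H(c) \to \hom(x,c) \xrightarrow{(\lambda \otimes x)^*} \hom(R \otimes x,c)$$
extends to an $R$-linear transformation $\theta : \Phi \to \Psi$. Let $G$ be its cofiber.

Let $\cB$ be the comma category of triples $(c,n,n \to G(c))$ with $c \in \cC$ and $n \in \Mod_R$. It is stable and accessible \cite[5.4.6.6]{HTT}, and it has colimits, which are computed on $c$ and $n$ separately. So it is presentable. Set $i(c) = (c,0)$ and $k(n) = (0,n)$. These functors are continuous and fully faithful. The right adjoint of $i$ is the projection to $c$. It is continuous, and its kernel is the image of $k$.

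Let $V = (R \otimes x, R)$, with structure map $R \to \Psi(R \otimes x) \to G(R \otimes x)$ given by the identity of $R \otimes x$. Then
$$\hom(V,(c,n)) \simeq \Psi(c) \times_{G(c)} n.$$
This is an extension of $n$ by $\Phi(c)$, naturally in $(c,n)$. Both of these are continuous functors of $(c,n)$, so $V$ is compact.

For $n = 0$ the formula gives $\hom(V,i(c)) \simeq \Phi(c)$, and identifies restriction along the counit $i(R \otimes x) \to V$ with $\theta_c$. By construction $f_s \circ p_s \circ (\lambda \otimes x)$ lifts along $\theta$, so its image under $i$ factors through $V$. Precomposing with $x_s \to x \to R \otimes x$ shows that $i(f_s)$ factors through $V$. Hence $i$ sends each chosen generator of $\cC$ to a sequential colimit of copies of $V$.

Finally, suppose that $\hom(V,(c,n)) = 0$. By the previous paragraph $(c,n)$ is right orthogonal to $i(\cC)$, so $c = 0$. The formula then gives $n = 0$. Thus $V$ generates $\cB$.
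\end{proof}

\subsection{Filtering the symmetric algebra}

Keep this notation, and put $\cQ = \Mod_R$. We regard $\Sym(\cB)$ as a $\Sym(\cC)$-algebra via $i$.

\begin{lemma}\label{symfiltration}
The category $\Sym(\cB)$ is generated by admissible $\Sym(\cC)$-submodules $\cF_0 \subset \cF_1 \subset \cdots$ such that $\Sym(i)$ is an equivalence onto $\cF_0$, and
$$\cF_n/\cF_{n-1} \simeq \Sym(\cC) \otimes \Sym^n \cQ$$
as $\Sym(\cC)$-modules.
\end{lemma}

\begin{proof}
There is a cofiber sequence $\pi' \to \id \to \pi''$ of continuous endofunctors of $\cB$, where $\pi'(c,n) = i(c)$ and $\pi''(c,n) = k(n)$. Fix $w \geq 0$. For $S \subset \{1,\dots,w\}$, let $\pi_S$ be the endofunctor of $\cB^{\otimes w}$ given by $\pi''$ in the slots of $S$ and by $\pi'$ in the others. Then $\pi_S \pi_T = 0$ for $S \neq T$. The $w$-th tensor power of $\pi' \to \id$ is a finite filtration of the identity functor, whose $n$-th graded piece is $\bigoplus_{|S| = n} \pi_S$.

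The image $\cP_S$ of $\pi_S$ is the image of the functor given by $k$ in the slots of $S$ and by $i$ in the others. This functor is fully faithful, since $i$ and $k$ are fully faithful and each has a continuous adjoint on one side. If $l \in T \setminus S$, then the right adjoint of $i$ in slot $l$ kills $\cP_T$. Therefore
\begin{equation}\label{orth}
\hom(\cP_S,\cP_T) = 0 \quad \text{unless } T \subset S.
\end{equation}

Let $\cB^w_{\leq n}$ be the common kernel of the $\pi_S$ with $|S| > n$, and $\cB^w_{>n}$ the common kernel of those with $|S| \leq n$. Both are closed under colimits. By the filtration, they consist of the finite extensions of objects of the $\cP_S$ with $|S| \leq n$ and $|S| > n$ respectively. Moreover every object $b$ sits in a cofiber sequence $b_{\leq n} \to b \to b_{>n}$ with outer terms in these subcategories. By \eqref{orth}, $\cB^w_{>n}$ is the right orthogonal of $\cB^w_{\leq n}$, and
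\begin{equation}\label{layer}
\bigoplus_{|S| = n} \cP_S \to \cB^w_{\leq n}/\cB^w_{\leq n-1}
\end{equation}
is an equivalence.

Both subcategories are stable under $\Sigma_w$. In $\Prst$ homotopy orbits agree with homotopy fixed points, and colimits in the latter are computed on underlying objects. So the two subcategories induce a decomposition of $\Sym^w \cB$ of the same kind. Put
$$\cF_n = \bigoplus_w (\cB^w_{\leq n})_{h\Sigma_w}, \qquad \text{so that} \qquad \cF_n^\perp = \bigoplus_w (\cB^w_{>n})_{h\Sigma_w}.$$
These are closed under colimits. They are generated by the products of objects of $i(\cC)$ and $k(\cQ)$ having at most $n$, respectively more than $n$, factors from $k(\cQ)$. Both are therefore closed under the action of $\Sym(\cC)$. So $\cF_n$ is admissible, and the $\cF_n$ generate $\Sym(\cB)$.

The map $\Sym(\cC) \otimes \Sym(\cQ) \to \Sym(\cB)$ in $\CAlg(\Prst)$ induced by $i$ and $k$ gives $\Sym(\cC)$-linear functors
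$$\Sym(\cC) \otimes \Sym^n \cQ \to \cF_n \to \cF_n/\cF_{n-1},$$
where $\cF_{-1} = 0$. The composite is the sum over $w$ of the homotopy orbits of \eqref{layer}, hence an equivalence.
\end{proof}

\begin{theorem}\label{existence}
Every tensor category $\cC$ has an envelope.
\end{theorem}

\begin{proof}
Apply Proposition \ref{gluing} to the underlying category of $\cC$, and form the pushout of tensor categories
$$\cD = \cC \otimes_{\Sym(\cC)} \Sym(\cB)$$
along the multiplication $\Sym(\cC) \to \cC$. The functor $\cC \to \cD$ factors through $\cB$, so $\cD$ is generated by the image of $\Sym(\cB)$, and hence by the tensor powers of $V$. These are compact, because the unit, the multiplication and the functor $\cB \to \cD$ are strongly continuous. Thus $\cD$ is compactly generated. By Lemmas \ref{basechange} and \ref{symfiltration}, the submodules $\cD_n = \cC \otimes_{\Sym(\cC)} \cF_n$ satisfy the hypotheses of Proposition \ref{criterion}.
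\end{proof}

\section{Envelopes of rigid categories}

The object $V$ constructed above has no reason to be dualizable, so the rigid case needs a different construction.

A morphism $f : x \to z$ in a tensor category is of \emph{trace class} if there are an object $x'$ and maps $e : x \otimes x' \to \one$ and $t : \one \to x' \otimes z$ with $f = (e \otimes z) \circ (x \otimes t)$. We use the following characterization of rigidity, see \cite{Efi2}, \cite{KNP} and \cite{Ram}.
\begin{itemize}
\item[(R)] A tensor category is rigid iff it is generated by a set of colimits of sequences of trace class maps. It is rigid and compactly generated iff it is generated by dualizable objects.
\end{itemize}
An object of $\CAlg(\Prst)$ with compact unit that is generated by dualizable objects is automatically a tensor category, since its compact and dualizable objects agree.

\subsection{Diagrams}

For a dualizable object $V$ and finite sets $I,J$, write
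$$V^{I,J} = V^{\otimes I} \otimes (V^\vee)^{\otimes J}.$$
We call this a \emph{word} of length $|I| + |J|$, and its factors \emph{letters}.

\begin{definition}
Let $\cW$ be a tensor category generated by the words in a dualizable object $V$, and put $E = \End(\one)$. Let $L$ be a spectrum with a map $L \to \hom(\one,V \otimes V^\vee)$. A bijection $\sigma : I \to J$ identifies $V^{I,J}$ with $(V \otimes V^\vee)^{\otimes I}$, so taking tensor powers gives a map
$$\beta : E \otimes \bigoplus_{\sigma : I \cong J} L^{\otimes I} \to \hom(\one,V^{I,J}).$$
We say that $\cW$ satisfies the \emph{Brauer formula with labels in $L$} if $\beta$ is an equivalence for all $I$ and $J$.
\end{definition}

The groupoid of triples $(I,J,\sigma)$ is equivalent to the groupoid of finite sets, on which tensor powers form a symmetric monoidal functor. So $\beta$ is coherently natural in bijections of $I$ and of $J$, and takes disjoint unions to products.

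\begin{example}\label{bord}
Let $\mathrm{Bord}_1$ be the symmetric monoidal category of oriented $0$-manifolds and bordisms \cite{CS}. Its mapping spaces are the disjoint unions of the spaces $B\mathrm{Diff}_\partial(W)$ over diffeomorphism classes of bordisms $W$. Let $\cW_0 = \mathrm{Fun}(\mathrm{Bord}_1^{op},\Sp)$ with Day convolution, and let $V$ be represented by the positive point. A bordism from $\emptyset$ to $I^+ \sqcup J^-$ consists of intervals and a closed manifold, and $\mathrm{Diff}_\partial([0,1])$ is contractible. Hence
$$\mathrm{Map}(\emptyset,I^+ \sqcup J^-) \simeq \mathrm{Map}(\emptyset,\emptyset) \times \mathrm{Bij}(I,J).$$
So $\cW_0$ satisfies the Brauer formula with labels in $\bS$, given by the coevaluation.

There is a symmetric monoidal functor from $\mathrm{Bord}_1$ to pointed sets that sends $\emptyset$ to $S^0$, all other objects to the point, and all nonempty bordisms to the zero map. It induces a continuous symmetric monoidal functor $\zeta : \cW_0 \to \Sp$ with $\zeta(V) = 0$.
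\end{example}

Suppose that $\cW$ satisfies the Brauer formula with labels in $L$, and let $\cC$ be a tensor category. The right adjoint of $\cC \to \cC \otimes \cW$ is $\Gamma = \id \otimes \hom(\one,-)$. It is continuous, $\cC$-linear and lax symmetric monoidal. Consider a finite sum
$$Y = \bigoplus_\alpha c_\alpha \otimes V^{I_\alpha,J_\alpha}, \qquad c_\alpha \in \cC.$$
A \emph{graph with legs $(I,J)$} consists of a finite set $K$ of vertices, a type $\alpha(v)$ for each $v \in K$, and a bijection
$$I \sqcup \coprod_{v \in K} I_{\alpha(v)} \cong J \sqcup \coprod_{v \in K} J_{\alpha(v)},$$
whose matched pairs are the \emph{edges}. The \emph{weight} of a graph $\gamma$ is
$$w(\gamma) = \bigotimes_{v \in K} c_{\alpha(v)} \otimes L^{\otimes \mathrm{edges}} \in \cC.$$
Using $\beta$, each graph determines a map $w(\gamma) \to \Gamma(\Sym(Y) \otimes V^{I,J})$. A graph is \emph{closed} if it has no legs, and \emph{reduced} if each of its connected components contains a leg.

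\begin{lemma}\label{graphs}
We have $\Gamma(\Sym Y) \simeq E \otimes \colim_\gamma w(\gamma)$, where the colimit is over the groupoid of closed graphs. Multiplication gives an equivalence of $\Gamma(\Sym Y)$-modules
$$\Gamma(\Sym Y) \otimes \bigoplus_{\gamma} w(\gamma) \simeq \Gamma(\Sym(Y) \otimes V^{I,J}),$$
where the sum is over isomorphism classes of reduced graphs with legs $(I,J)$.
\end{lemma}

\begin{proof}
The object $\Sym(Y)$ is the colimit of $\bigotimes_{v \in K}(c_{\alpha(v)} \otimes V^{I_{\alpha(v)},J_{\alpha(v)}})$ over the groupoid of finite sets $K$ with types. Tensor with $V^{I,J}$, apply $\Gamma$, and use the Brauer formula and its naturality. This gives
$$\Gamma(\Sym(Y) \otimes V^{I,J}) \simeq E \otimes \colim_\gamma w(\gamma),$$
with the colimit over the groupoid of all graphs with legs $(I,J)$. Under these equivalences multiplication is disjoint union. Every graph is uniquely the disjoint union of a closed and a reduced graph, so this groupoid is the product of the groupoids of closed and of reduced graphs. An automorphism of a graph fixes the legs, and if it fixes a vertex then it fixes every adjacent vertex. So reduced graphs have no nontrivial automorphisms.
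\end{proof}

Next we make the ring $R$ of Example \ref{ring} act on $V$.

\begin{proposition}\label{brauer}
There are a tensor category $\cW$ generated by the words in a dualizable object $V$, and a map of $E_1$-rings $R \to \End(V)$, such that $\End(\one) = \bS$ and $\cW$ satisfies the Brauer formula with labels in $R$.
\end{proposition}

\begin{proof}
Write $\Gamma = \hom(\one,-)$ on $\cW_0$. The functor
$$\CAlg(\cW_0) \to \mathrm{Alg}(\Sp), \qquad A \mapsto \End_A(A \otimes V) = \Gamma(A \otimes V \otimes V^\vee)$$
is accessible and preserves limits, since $V$ is dualizable. Let $\Lambda \mapsto A_\Lambda$ be its left adjoint. The unit of the adjunction gives maps
$$\beta_\Lambda : \Gamma(A_\Lambda) \otimes \bigoplus_{\sigma : I \cong J} \Lambda^{\otimes I} \to \Gamma(A_\Lambda \otimes V^{I,J}),$$
natural in the $E_1$-ring $\Lambda$. We claim that they are equivalences.

Both sides preserve sifted colimits in $\Lambda$, so we may assume that $\Lambda = \bigoplus_m X^{\otimes m}$ is free on a spectrum $X$. Then $A_\Lambda = \Sym(X \otimes V^\vee \otimes V)$. Apply Lemma \ref{graphs} to $\cW_0$ and $\cC = \Sp$. There is one type of vertex, with one letter $V$ and one letter $V^\vee$. A reduced graph thus consists of a bijection $\sigma : I \to J$ and, for each $l \in I$, a path from $l$ to $\sigma(l)$ through some number $m_l \geq 0$ of vertices. The map $X^{\otimes m} \to \Gamma(A_\Lambda \otimes V \otimes V^\vee)$ attached to a path through $m$ vertices is the $m$-fold composite of the tautological endomorphism. This is the restriction of the unit of the adjunction to $X^{\otimes m} \subset \Lambda$. So $\beta_\Lambda$ is the equivalence of Lemma \ref{graphs}, which proves the claim.

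Let $\zeta_*$ be right adjoint to the functor $\zeta$ of Example \ref{bord}. Since $\zeta(V) = 0$, the ring $\Gamma(\zeta_*\bS \otimes V \otimes V^\vee)$ is zero. It receives a map from $R$, which corresponds to a map $A_R \to \zeta_* \bS$. Applying $\Gamma$ gives a map of $E_\infty$-rings $\Gamma(A_R) \to \bS$. Put
$$A = A_R \otimes_{\Gamma(A_R)} \bS, \qquad \cW = \Mod_A(\cW_0).$$
As $\Gamma$ is continuous, the claim shows that $\bigoplus_\sigma R^{\otimes I} \to \Gamma(A \otimes V^{I,J})$ is an equivalence. The category $\cW$ has compact unit and is generated by the words in $A \otimes V$, so it has the required properties.
\end{proof}

\subsection{Factoring a pairing}

Now let $\cC$ be rigid. Choose a set of sequences as in (R). Let $f_s : x_s \to z_s$ be their transition maps, with witnesses $(x_s',e_s,t_s)$. Put $x = \bigoplus_s x_s$ and $x' = \bigoplus_s x_s'$. Let $e : x \otimes x' \to \one$ be given by the $e_s$ on the diagonal summands and by zero on the others.

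Take $\cW$ as in Proposition \ref{brauer}, and consider
$$Y = (x \otimes V^\vee) \oplus (x' \otimes V) \in \cC \otimes \cW.$$
A closed graph is now a disjoint union of single edges, each joining two vertices of different types. By Lemma \ref{graphs},
$$Z := \Gamma(\Sym Y) \simeq \Sym(x \otimes x' \otimes R)$$
as commutative algebras in $\cC$. So $e \otimes \lambda$ defines an algebra map $Z \to \one$. Set
$$A = \Sym(Y) \otimes_Z \one, \qquad \cD = \Mod_A(\cC \otimes \cW).$$
We keep the names of objects of $\cC$ and $\cW$ for their images in $\cD$. The right adjoint $\Gamma_\cD$ of $\cC \to \cD$ is the forgetful functor followed by $\Gamma$. It is continuous and $\cC$-linear.

The two summands of $Y$ give maps $u : x \to V$ and $u' : x' \to V^\vee$ in $\cD$. The pairing $\mathrm{ev} \circ (u \otimes u')$ is the closed graph with one edge, labelled by the unit of $R$. Since $\lambda$ is a retraction of the unit,
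\begin{equation}\label{pairing}
\mathrm{ev} \circ (u \otimes u') \simeq e.
\end{equation}

A \emph{diagram} on the word $V^{I,J}$ is a bijection $\sigma$ between subsets $I_0 \subset I$ and $J_0 \subset J$. Its weight is
$$w(\sigma) = R^{\otimes I_0} \otimes (R \otimes x)^{\otimes (I \setminus I_0)} \otimes (x' \otimes R)^{\otimes (J \setminus J_0)} \in \cC.$$
The action of $R$ and the maps $u,u'$ give maps $R \otimes \one \to V \otimes V^\vee$, $R \otimes x \to V$ and $x' \otimes R \to V^\vee$. Their tensor product is a map $w(\sigma) \to V^{I,J}$ in $\cD$.

\begin{proposition}\label{wick}
For every word $a$, the map
$$\bigoplus_{\sigma \text{ diagram on } a} w(\sigma) \to \Gamma_\cD(a)$$
is an equivalence. The category $\cD$ is rigid and compactly generated by the words, and $\cC \to \cD$ is a fully faithful map of tensor categories.
\end{proposition}

\begin{proof}
In a reduced graph each leg is joined either to another leg or to a univalent vertex. So reduced graphs are the same as diagrams, with the same weights and maps. Lemma \ref{graphs} gives an equivalence of $Z$-modules $Z \otimes \bigoplus_\sigma w(\sigma) \simeq \Gamma(\Sym(Y) \otimes a)$. Since $\Gamma$ is continuous and $\cC$-linear, it commutes with $- \otimes_Z \one$. This proves the first claim.

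For the empty word we get $\Gamma_\cD(\one) \simeq \one$, so $\cC \to \cD$ is fully faithful by $\cC$-linearity. The unit of $\cD$ is compact because $\Gamma_\cD$ is continuous. By \eqref{pairing}, the map $f_s$ is the composite
$$x_s \xrightarrow{u} V \xrightarrow{V \otimes t_s} V \otimes x_s' \otimes z_s \xrightarrow{u'} V \otimes V^\vee \otimes z_s \xrightarrow{\mathrm{ev}} z_s$$
in $\cD$. So each chosen generator of $\cC$ becomes a sequential colimit of copies of $V$. The category $\cD$ is generated by the objects $c \otimes a$ with $c \in \cC$ and $a$ a word. It is therefore generated by the words alone, and these are dualizable.
\end{proof}

\subsection{The filtration by length}

For a word $a$ and $d \in \cD$, put $h(a,d) = \Gamma_\cD(a^\vee \otimes d)$. This is the $\cC$-valued mapping object, that is, $\hom_\cD(c \otimes a,d) \simeq \hom_\cC(c,h(a,d))$. It is continuous and $\cC$-linear in $d$.

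Let $\cD_n$ be the $\cC$-submodule generated by the words of length at most $n$. Its right orthogonal is the common kernel of the corresponding functors $h(a,-)$, so $\cD_n$ is admissible. Let $L_n$ be the localization of $\cD$ onto $\cD_{n-1}^\perp$, with $L_0 = \id$. It is continuous and $\cC$-linear. The quotient $\cD_n/\cD_{n-1}$ is equivalent to $\cK_n = \cD_n \cap \cD_{n-1}^\perp$, which is the submodule generated by the $L_n b$ with $b$ of length $n$.

For words $a$ and $b$, a \emph{diagram from $a$ to $b$} is a diagram on $a^\vee \otimes b$. A matched pair consisting of one letter of $a$ and one of $b$ is a \emph{through string}. Write $t(\sigma)$ for the number of through strings.

\begin{lemma}\label{through}
For all words $a,b$ and all $n \geq 0$, the composite
$$\bigoplus_{t(\sigma) \geq n} w(\sigma) \to h(a,b) \to h(a,L_n b)$$
is an equivalence, where $\sigma$ runs over the diagrams from $a$ to $b$.
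\end{lemma}

\begin{proof}
For $n = 0$ this is Proposition \ref{wick}. Assume that it holds for $n$ and for all pairs of words.

A \emph{reduction} $\rho$ of $a$ is a choice of $n$ letters of $a$, forming a subword $a_\rho$, together with a diagram on the dual of the remaining letters. This diagram has a weight $w(\rho)$ and gives a map $w(\rho) \otimes a_\rho^\vee \to a^\vee$. Summing over all reductions, we obtain a $\cC$-linear transformation of continuous functors
$$\nu : \bigoplus_\rho w(\rho) \otimes h(a_\rho,-) \to h(a,-).$$
A diagram $\sigma$ from $a$ to $b$ with exactly $n$ through strings is the same as a reduction $\rho$ together with a diagram $\sigma'$ from $a_\rho$ to $b$ with $n$ through strings. The map attached to $\sigma$ is the tensor product of the maps attached to $\rho$ and $\sigma'$. So the inductive hypothesis for $(a,b)$ and for the pairs $(a_\rho,b)$ identifies $\nu_{L_n b}$ with the inclusion of summands
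\begin{equation}\label{inclusion}
\bigoplus_{t(\sigma) = n} w(\sigma) \to \bigoplus_{t(\sigma) \geq n} w(\sigma).
\end{equation}
If $b$ has length $n$, this is an equivalence. Hence $\nu$ is an equivalence on all of $\cK_n$.

For arbitrary $b$, the fiber $b'$ of $L_n b \to L_{n+1}b$ lies in $\cK_n$. Since $h(a_\rho,L_{n+1}b) = 0$, we get
$$h(a,b') \simeq \bigoplus_\rho w(\rho) \otimes h(a_\rho,b') \simeq \bigoplus_\rho w(\rho) \otimes h(a_\rho,L_n b).$$
By naturality of $\nu$, this identifies $h(a,b') \to h(a,L_n b)$ with \eqref{inclusion}. Its cofiber is $h(a,L_{n+1}b)$, which proves the statement for $n+1$.
\end{proof}

\begin{theorem}\label{rigidexistence}
Every rigid tensor category $\cC$ has an envelope that is rigid and generated by the words in one dualizable object.
\end{theorem}

\begin{proof}
We apply Proposition \ref{criterion} to the filtration $\cD_n$, with the flasque category $\cQ = \Mod_R \oplus \Mod_{R^{op}}$. By Proposition \ref{wick}, only the layers remain to be identified.

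The actions of $R$ on $V$ and of $R^{op}$ on $V^\vee$ define a continuous functor $\cQ \to \cD$, which sends the two free modules of rank one to $V$ and $V^\vee$. It induces a continuous $\cC$-linear functor
$$\psi : \cC \otimes \Sym^n \cQ \to \cD_n \xrightarrow{L_n} \cK_n.$$
For $p + q = n$, let $g_{p,q} \in \Sym^n \cQ$ be the product of $p$ copies of $R$ and $q$ copies of $R^{op}$. These objects are compact generators, and $\psi(\one \otimes g_{p,q}) = L_n V^{p,q}$. The monad of $\cQ^{\otimes n} \to \Sym^n \cQ$ is the direct sum of the permutation functors. So there are no nonzero maps between different $g_{p,q}$, and
$$\hom(g_{p,q},g_{p,q}) \simeq \bigoplus_{\Sigma_p \times \Sigma_q} R^{\otimes n}.$$
The functor $\psi$ sends these summands to the diagrams with $n$ through strings. There are no such diagrams between words with different $(p,q)$. By Lemma \ref{through}, $\psi$ therefore induces equivalences on the $\cC$-valued mapping objects between the objects $\one \otimes g_{p,q}$.

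On both sides, the mapping objects out of these generators are continuous and $\cC$-linear functors. It follows that $\psi$ is fully faithful. Its image generates $\cK_n$, so $\psi$ is an equivalence.
\end{proof}

\section{The Kan extension formula}

\begin{theorem}\label{kan}
Let $F$ be a finitary localizing invariant.
\begin{enumerate}
\item As a functor on tensor categories, $F$ is right Kan extended from the compactly generated tensor categories.
\item As a functor on rigid tensor categories, $F$ is right Kan extended from the rigid compactly generated tensor categories.
\end{enumerate}
In particular, Conjecture \ref{conj} holds.
\end{theorem}

\begin{proof}
Let $\mathcal{A}$ be the full subcategory of $\CAlg(\Prd)$ spanned by the compactly generated objects in case (1), and by the rigid compactly generated objects in case (2). Given $\cC$, choose an envelope $\cC \to \cD$ with $\cD \in \mathcal{A}$, using Theorem \ref{existence} or Theorem \ref{rigidexistence}. We show that $F(\cC)$ is a limit of $F$ over $\mathcal{A}_{\cC/}$. The argument also proves that this large limit exists.

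For $\cE \in \mathcal{A}_{\cC/}$, the tensor category $\cE \otimes_\cC \cD$ is generated by the products of generators of $\cE$ and $\cD$. These can be taken compact in case (1) and dualizable in case (2), so $\cE \otimes_\cC \cD$ lies in $\mathcal{A}$. Thus
$$- \otimes_\cC \cD : \mathcal{A}_{\cC/} \to \mathcal{A}_{\cD/}$$
is left adjoint to restriction. Precomposition with a left adjoint does not change limits, by the dual of \cite[4.1.3.1]{HTT}, and $\cD$ is initial in $\mathcal{A}_{\cD/}$. Hence the bottom map is an equivalence in the commutative square
$$\begin{array}{ccc}
F(\cC) & \longrightarrow & \lim_{\cE \in \mathcal{A}_{\cC/}} F(\cE) \\[2pt]
\downarrow & & \downarrow \\[2pt]
F(\cD) & \longrightarrow & \lim_{\cE \in \mathcal{A}_{\cC/}} F(\cE \otimes_\cC \cD).
\end{array}$$
The vertical maps are equivalences by Definition \ref{envelope}, applied to the modules $\cC$ and $\cE$. So the top map is an equivalence.

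Conjecture \ref{conj} follows by taking $F = \mathcal{U}$, because the forgetful functor $\CAlg(\Mot) \to \Mot$ creates limits \cite[Section 3.2.2]{HA}.
\end{proof}

\begin{remark}
Envelopes depend on choices. However, any two envelopes $\cD$ and $\cD'$ of $\cC$ embed into the third envelope $\cD \otimes_\cC \cD'$, by maps that induce equivalences of motives.
\end{remark}

\section{Applications}

\subsection{Operations in continuous $K$-theory}

Theorem \ref{efimovkan} extends those constructions on $K$-theory that are natural in all exact functors. Power operations, and constructions that involve duals, are only natural in symmetric monoidal functors. They are covered by the following statement.

\begin{corollary}
Let $G$ be any functor from tensor categories to spaces, and let $F$ be a finitary localizing invariant with values in spectra. Every natural transformation $G \to \Omega^\infty F$ defined on compactly generated tensor categories extends to all tensor categories, and the space of extensions is contractible. The same holds with ``rigid'' added throughout.
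\end{corollary}

\begin{proof}
The functor $\Omega^\infty$ preserves limits, so $\Omega^\infty F$ is a right Kan extension by Theorem \ref{kan}. The claim is its universal property.
\end{proof}

For $G = \Omega^\infty K$, this says that the $K$-theory space of small tensor categories and the continuous $K$-theory space of dualizable ones have the same natural operations, additive or not.

\subsection{Comparison with coherent spaces}

In \cite{Leh2}, Conjecture \ref{conj} is proposed as a step towards reducing the $K$-theory of stably compact spaces to that of coherent spaces. Our results do not give this reduction, because the compactly generated categories that occur need not come from spaces.

\begin{proposition}
No envelope of $\Sh(S^1,\Sp)$ factors, as a map of tensor categories, through $\Sh(Y,\Sp)$ for a coherent space $Y$.
\end{proposition}

\begin{proof}
By \cite[Theorem 6.11]{Efi1}, $K(\Sh(S^1,\Sp)) \simeq K(\bS) \oplus \Omega K(\bS)$, whose $\pi_{-1}$ is $\mathbb{Z}$. By \cite{Leh1}, $K_n(\Sh(Y,\Sp))$ is the group of functions $Y \to K_n(\bS)$ that are locally constant for the constructible topology. This vanishes for $n = -1$. An envelope induces an isomorphism on $K_{-1}$, so it cannot factor in this way.
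\end{proof}

\begin{remark}
This failure to factor can also be seen without envelopes. For $X = \mathbb{RP}^2$, tensoring with the soft sheaf of continuous functions gives a map from $\Sh(X,\Sp)$ to the compactly generated category of $C(X,\mathbb{C})$-modules. The rank one local system attached to the tautological real line bundle is sent to a complex line bundle whose class in $K^0(X)$ differs from $1$. Over a coherent space its class would equal $1$, since there classes in $K_0$ are detected on stalks.
\end{remark}

\end{document}
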